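# The symplectic frame complex: the exact Cohen–Macaulay threshold and connectivity of slope 2/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the frame poset of a $2n$-dimensional symplectic space over $\mathbb F_q$ is Cohen–Macaulay over $\mathbb Q$ if and only if $n\le 2q+1$. Over any field of characteristic not $2$, the frame complex is $\lfloor(2n-5)/3\rfloor$-connected, and this slope is optimal in characteristic $3$. For $n=4$ it is simply connected exactly when the characteristic is not $2$. For $n\ge6$ the poset is never homotopy Cohen–Macaulay. The last two results answer questions of Piterman.

## 1. Introduction

Let $V$ be a symplectic space of dimension $2n$ over a field $K$. A *plane* is a non-degenerate $2$-dimensional subspace, and a *frame* is a set of pairwise orthogonal planes. The frames form a simplicial complex $\mathcal F(V)=\mathcal F_n$. For $n\ge2$ it is homotopy equivalent to the $(n-2)$-dimensional poset $\widehat{\mathcal F}_n$ of frames of size $\ne0,n-1$ (see [P]).

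### Previous results

Piterman [P, Theorem 1.1] proved the following.

- $\mathcal F_n$ is connected for $n\ge3$ and simply connected for $n\ge5$.
- Over $\mathbb F_q$, the poset $\widehat{\mathcal F}_n$ is Cohen–Macaulay over $\mathbb Q$ if $n\le q+2$.
- It is not Cohen–Macaulay if $n>q^4+q^2+n(n-2)q^{-4}(q^4+q^2+1)^{-1}$.

He left open whether $\mathcal F_4$ is simply connected, and asked whether $\widehat{\mathcal F}_n$ is homotopy Cohen–Macaulay for $n\le q+2$.

His higher vanishing results use Garland's method [G], so they concern only rational homology and finite fields. The best general homotopical bound I know of is $\lfloor (n-3)/2\rfloor$-connectivity. It follows from the work of van der Kallen and Looijenga [KL]. Earlier bounds of slope $1/2$, for the poset of hyperbolic sequences, are in [C, MK].

### New results

**Theorem A.** Let $K=\mathbb F_q$ and $n\ge2$. The following are equivalent:

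1. $n\le 2q+1$;
2. $\widetilde H_{n-3}(\mathcal F_n;\mathbb Q)=0$;
3. $\widehat{\mathcal F}_n$ is Cohen–Macaulay over $\mathbb Q$.

In particular, for $n\ge 2q+2$ the poset is not Cohen–Macaulay over any field.

**Theorem B.** Let $K$ be any field.

1. $\mathcal F_4$ is simply connected if and only if $\operatorname{char}K\neq2$.
2. If $\operatorname{char}K\ne2$, then $\mathcal F_n$ is $\lfloor(2n-5)/3\rfloor$-connected.
3. If $\operatorname{char}K=3$, $n\ge3$ and $n\not\equiv1\pmod 3$, then $\widetilde H_{\lfloor(2n-2)/3\rfloor}(\mathcal F_n;K)\ne0$. So (2) is sharp in these cases.
4. If $\operatorname{char}K=2$ and $n\ge2$ is even, then $\widetilde H_{n/2-1}(\mathcal F_n;K)\neq0$. So the bound $\lfloor(n-3)/2\rfloor$ is sharp in these cases.

**Theorem C.** For every field $K$ we have $\widetilde H_3(\mathcal F_6;K)\ne0$. Hence for $n\ge6$ the poset $\widehat{\mathcal F}_n$ is not Cohen–Macaulay over $K$, and so is not homotopy Cohen–Macaulay.

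Thus $\widehat{\mathcal F}_n$ is homotopy Cohen–Macaulay for $n\le3$, and for $n=4$ exactly when $\operatorname{char}K\neq2$. It is not for $n\ge6$, nor for $n=5$ in characteristic $2$ or $3$. I do not decide the one remaining case, $n=5$ with $\operatorname{char}K\ne2,3$.

## 2. Notation

We write $(\,,\,)$ for the form and $\langle\ \rangle$ for spans. The *rank* $\operatorname{rk}U$ of a non-degenerate subspace $U$ is half its dimension. A *point* is a $1$-dimensional subspace, and a *line* is a totally isotropic $2$-dimensional subspace. Chain complexes are augmented. When $K=\mathbb F_q$, we fix a non-trivial additive character $\psi$ of $K$.

Each open interval of $\widehat{\mathcal F}_n\cup\{\hat0,\hat1\}$ is either the face poset of a skeleton of a simplex or a copy of $\widehat{\mathcal F}_r$, and every $2\le r\le n$ occurs. This gives the following criterion.

**(CM)** $\widehat{\mathcal F}_n$ is Cohen–Macaulay over a field if and only if $\mathcal F_r$ is $(r-3)$-acyclic over that field for all $2\le r\le n$. It is homotopy Cohen–Macaulay if and only if all these $\mathcal F_r$ are $(r-3)$-connected.

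For orthogonal vectors $x,y$, define $t(x,y)\in\operatorname{Sp}(V)$ by
$$t(x,y)v=v+(x,v)y+(y,v)x.$$
Then $t(x,y)=t(y,x)$, $t(cx,y)=t(x,cy)$ and $g\,t(x,y)g^{-1}=t(gx,gy)$. When all arguments lie in one totally isotropic subspace, these elements commute and are additive in each argument.

Given a symplectic basis $e_i,f_i$ with $(e_i,f_i)=1$, put $S_i=\langle e_i,f_i\rangle$. For non-zero $y_1,\dots,y_k\in\langle e_{k+1},\dots,e_n\rangle$, put $S_i'=t(e_i,y_i)S_i=\langle e_i,f_i+y_i\rangle$. The join
$$Z(y_1,\dots,y_k)=(S_1-S_1')*\cdots*(S_k-S_k')$$
is a $(k-1)$-cycle of $\mathcal F(V)$.

## 3. Partial decompositions

We use the following theorem.

**Theorem 3.1** ([KL, Theorem 1.1], valid over any Euclidean ring, as noted in the introduction there). The poset of proper non-zero non-degenerate subspaces of $V$ is $(n-3)$-connected.

Let $P(V)$ be the poset of partial orthogonal decompositions, as studied in [PW, BPW]. Its elements are the non-empty sets $\pi$ of pairwise orthogonal, non-zero, non-degenerate subspaces. We set $\pi\le\pi'$ if each part of $\pi$ lies in a part of $\pi'$. For $n\ge1$ the poset has the maximum $\{V\}$, so it is contractible.

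Let $\operatorname{rk}\pi$ be the rank of the span of $\pi$. The height $\operatorname{ht}\pi=2\operatorname{rk}\pi-|\pi|$ is strictly increasing. Let $P_r(V)$ consist of those $\pi$ whose parts all have rank at most $r$. Thus $P_1(V)$ is the face poset of $\mathcal F(V)$.

We use the standard descriptions of products of posets as joins [W].

**Lemma 3.2.** If $\operatorname{rk}\beta=b$, then $P(V)_{<\beta}$ is $(b-3)$-connected.

*Proof.* Induct on $b$. If $\beta=\beta_1\sqcup\beta_2$ with both pieces non-empty, then $P(V)_{<\beta}$ is the suspension of $P(V)_{<\beta_1}*P(V)_{<\beta_2}$, and the claim follows.

Now let $\beta=\{U\}$. The elements below $\beta$ that do not span $U$ form an order ideal. The map $\pi\mapsto\{\langle\pi\rangle\}$ deformation retracts this ideal onto the poset of Theorem 3.1 for $U$, so it is $(b-3)$-connected. Add the remaining elements in order of height. By the first paragraph, each one attaches a cone along a $(b-3)$-connected subspace. This preserves $(b-3)$-connectivity. ∎

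**Lemma 3.3.** The poset $P(V)$ is obtained from $P_r(V)$ by successively attaching contractible complexes. There is one for each $\beta$ whose parts all have rank $>r$. They are attached in order of $\operatorname{ht}\beta$, along
$$A_\beta\cong P(V)_{<\beta}*P_r(\beta^\perp).$$

*Proof.* Let $X_h$ be the order ideal of those $\pi$ whose parts of rank $>r$ form a set of height at most $h$. Then $X_0=P_r(V)$.

For $\beta$ as in the statement, of height $h$, let $C_\beta$ consist of the non-empty unions $\pi\cup\rho$ with $\pi\le\beta$ and $\rho\in P_r(\beta^\perp)$, where either piece may be empty. Then $C_\beta\cong P(V)_{\le\beta}*P_r(\beta^\perp)$ is contractible. Its intersection $A_\beta$ with $X_{h-1}$ is given by the condition $\pi\ne\beta$. Every chain of $X_h$ not contained in $X_{h-1}$ lies in exactly one such $C_\beta$. ∎

By Mayer–Vietoris, the kernel of $\widetilde H_i(X_{h-1})\to\widetilde H_i(X_h)$ is the sum of the images of the groups $\widetilde H_i(A_\beta)$.

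With coefficients $\mathbb Z$ or $\mathbb Q$, put $\nu(X)=\inf\{d:\widetilde H_{d-1}(X)\neq0\}$ and $\nu_r(n)=\nu(P_r(V))$. Then $\nu(X*Y)\ge\nu(X)+\nu(Y)$ and $\nu_r(0)=0$. For $n\ge1$ the two lemmas give
$$\nu_r(n)\ge\inf_{r<b\le n}\big(b-1+\nu_r(n-b)\big).\tag{3.1}$$
By induction,
$$\nu_r(n)\ge \frac{rn}{r+1}.\tag{3.2}$$

## 4. Rational vanishing for $n\le 2q+1$

**Proposition 4.1.** Let $K=\mathbb F_q$ and $m=n-2$, with $1\le m\le 2q-1$. Then $\widetilde H_{m-1}(\mathcal F_n;\mathbb C)=0$.

As in Garland's method, make the simplices orthonormal and let $\mathcal H$ be the space of $(m-1)$-cycles orthogonal to all boundaries. It is a unitary representation of $\operatorname{Sp}(V)$, isomorphic to the homology group in question.

For an ordered $m$-frame $\sigma$, let $[\sigma]$ be its orthogonal projection to $\mathcal H$. These vectors span $\mathcal H$. Since $\mathcal H$ is orthogonal to boundaries and to coboundaries,
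$$\sum_{i=0}^m(-1)^i[T_0,\dots,\widehat{T_i},\dots,T_m]=0,\tag{4.1}$$
$$\sum_{T\perp T_1,\dots,T_{m-1}}[T_1,\dots,T_{m-1},T]=0.\tag{4.2}$$

We first use (4.1) to show that the generic Fourier coefficients of $[\sigma]$ vanish. We then use (4.2) and an eigenvalue estimate to deduce that $[\sigma]=0$.

### 4.1. Generic Fourier coefficients vanish

Fix a Lagrangian subspace $L$. Let $N$ be its pointwise stabiliser in $\operatorname{Sp}(V)$, which is abelian, and fix a character $\chi$ of $N$. The rule
$$\chi(t(cx,y))=\psi(c\,b(x,y))\qquad(c\in K,\ x,y\in L)$$
defines a symmetric bilinear form $b$ on $L$.

A *configuration* $(x_1,\dots,x_m;\ell)$ consists of points $x_i$ and a line $\ell$ with $L=x_1\oplus\dots\oplus x_m\oplus\ell$. A *lift* of it is a frame $(T_1,\dots,T_m)$ with $x_i\subset T_i$ and $T_i\perp\ell$ for all $i$. The lifts are exactly the frames obtained by completing a fixed adapted basis of $L$ to a symplectic basis. Hence lifts exist, and $N$ permutes them transitively.

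Call a configuration *live* if the $\chi$-component of $[\sigma]$ is non-zero for one, and hence every, lift $\sigma$. Call it *generic* if $b(x_i,\ell)\neq0$ for all $i$.

**Lemma 4.2.** No configuration is both live and generic.

*Proof.* For $y,y'\in\ell$, the element $t(y,y')$ fixes every lift. So a live configuration has $b(\ell,\ell)=0$.

In a generic configuration, each $x_i$ is $b$-orthogonal to exactly one point of $\ell$, which we call its *foot*. Call $x_i$ a *leaf* if no other $x_j$ has the same foot. Call a configuration *good* if it is live and generic. Good configurations have three properties.

**(a)** *Every point $y$ of $\ell$ is a foot.*

Choose any point $x_0\neq y$ of $\ell$. Choose a frame $T_0,\dots,T_m$ orthogonal to $y$ with $x_i\subset T_i$. For $i\ge1$, the face omitting $T_i$ is a lift of
$$(x_0,\dots,\widehat{x_i},\dots,x_m;\ x_i+y).\tag{4.3}$$
By (4.1), one of these configurations is live. For that index $i$ we have $b(x_i,y)=0$.

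**(b)** *If $x_i$ is a leaf with foot $y$, then (4.3) is good for every point $x_0\ne y$ of $\ell$. In it, $x_0$ is a leaf with foot $y$.*

The live configuration found in (a) must be this one. It is generic because $b(x_0,x_i)\ne0$ and $b(x_j,y)\ne0$ for $j\ne0,i$. The last assertion follows from these inequalities and $b(x_0,y)=0$.

**(c)** *A leaf $x_i$ with foot $y$ may be replaced by any point of $x_i+y$ other than $y$. The result is good and has the same feet.*

This follows by applying (b) twice.

Suppose now that good configurations exist, and choose one with the largest number $s$ of leaves. Since $m<2(q+1)$, property (a) gives $s\ge1$. Let the leaves be $x_1,\dots,x_s$, with feet $y_1,\dots,y_s$. Call the other $r=m-s$ points the *core*. Let $Y$ be the set of the $q$ points of $\ell'=x_1+y_1$ other than $y_1$.

Fix $z\in Y$ and let $2\le i\le s$. Since $b(y_i,y_1)=0$ and $b(y_i,x_1)\ne0$, we have $b(y_i,z)\ne0$. So the line $x_i+y_i$ contains a point different from $y_i$ that is $b$-orthogonal to $z$. Use (c) to move each such $x_i$ to that point, and then apply (b) to $x_1$.

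We obtain a good configuration $\Gamma_z$ with line $\ell'$. In it:

- the new point $x_0$ is a leaf with foot $y_1$;
- the $s-1$ moved points have foot $z$;
- the core points have feet in $Y$ that do not depend on $z$.

By (a), the feet of the core cover $Y\setminus\{z\}$. As $z$ is arbitrary and $q\ge2$, they cover all of $Y$. Hence $r\ge q$, and at least $2q-r$ points of $Y$ are the foot of exactly one core point.

If $r>q$, choose $z$ to be the foot of at least two core points. Then $\Gamma_z$ has at least $1+2q-r=s+(2q+1-m)>s$ leaves.

If $r=q$, then any $\Gamma_z$ has at least $1+(q-1)=q$ leaves, whereas $s=m-q\le q-1$.

Both cases contradict the maximality of $s$. ∎

### 4.2. An eigenvalue estimate

**Lemma 4.3.** Let $W$ have rank $3$ over $\mathbb F_q$. Let $\phi$ be a function from the planes of $W$ to a Hilbert space, with sum zero. For a line $\ell\subset W$, let $\bar\phi(\ell)$ be the mean of $\phi$ over the $q^4$ planes orthogonal to $\ell$. Then
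$$\operatorname{mean}_\ell\|\bar\phi(\ell)\|^2\le\lambda\operatorname{mean}_T\|\phi(T)\|^2,\qquad \lambda=\frac{q+1}{q(q^2+1)}.$$

*Proof.* We may take $\phi$ to be scalar-valued. Let $A$, $M$ and $O$ be the orthogonality matrices between planes and planes, lines and planes, and points and points. Let $B$ be the inclusion matrix with rows indexed by planes and columns by points. Write $J$ for all-ones matrices.

The $(T,T')$ entry of $M^{\mathsf T}M+A^2$ counts all $2$-dimensional subspaces of $(T+T')^\perp$. That space has dimension $2+\dim(T\cap T')$. So the entry is $1$, $q^2+q+1$ or $(q^2+1)(q^2+q+1)$, according as $\dim(T\cap T')$ is $0$, $1$ or $2$. Therefore
$$M^{\mathsf T}M+A^2=J+q^4I+q(q+1)BB^{\mathsf T}.\tag{4.4}$$

Let $g$ be a function on points with sum zero. Counting gives $O^2g=q^4g$ and $B^{\mathsf T}B=q^4I+J-O$. It also gives
$$(ABg)(T)=q^2\sum_{x\subset T^\perp}g(x)=q\,(BOg)(T).$$
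Thus the space of these functions $Bg$ is invariant under $A$ and $BB^{\mathsf T}$. On it, $A^2=q^6$ and $BB^{\mathsf T}\le q^4+q^2$. By (4.4), on this space
$$M^{\mathsf T}M\le q^4+q(q+1)(q^4+q^2)-q^6=q^3(q+1)^2.$$

Its orthogonal complement among the functions of sum zero is $\ker B^{\mathsf T}$. There (4.4) gives $M^{\mathsf T}M\le q^4$.

Finally, $M$ has row sums $q^4$ and column sums $(q+1)(q^2+1)$. Dividing $q^3(q+1)^2$ by their product gives $\lambda$. ∎

### 4.3. Proof of Proposition 4.1

Fix a frame $\sigma=(T_1,\dots,T_m)$ and a line $\ell\subset\sigma^\perp$, and put $v=[\sigma]$. For a point $x\subset T_i$, let $u_x$ be the averaging projection on $\mathcal H$ of the group $N_x=\{t(e,y):e\in x,\ y\in\ell\}$.

Choose points $x_i\subset T_i$, and put $L=x_1+\dots+x_m+\ell$. The operator $\prod_i(1-u_{x_i})$ projects onto the sum of those $\chi$-eigenspaces for which $(x_1,\dots,x_m;\ell)$ is generic. By Lemma 4.2 it kills $v$. Summing over all choices of the $x_i$ gives
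$$D_1\cdots D_m\,v=0,\qquad D_i=\sum_{x\subset T_i}(1-u_x).$$

Let $R_i$ be the group generated by the $N_x$ with $x\subset T_i$, and let $r_i$ be its averaging projection. The operator $D_i$ is a sum of orthogonal projections, so its kernel is the image of $r_i$. Hence $1-r_i$ is a polynomial in $D_i$ without constant term.

The groups $R_i$ commute with one another, so $\prod_i(1-r_i)v=0$. Since the $r_i$ are commuting orthogonal projections, it follows that
$$\|v\|^2\le\sum_{i=1}^m\|r_iv\|^2.\tag{4.5}$$

Let $W=T_m+\sigma^\perp$, and put $\phi(T)=[T_1,\dots,T_{m-1},T]$ for planes $T\subset W$. By (4.2), $\phi$ has sum zero. The planes of $W$ orthogonal to $\ell$ are the graphs of the linear maps $T_m\to\ell$. The group $R_m$ permutes them transitively and fixes $T_1,\dots,T_{m-1}$. Thus $r_mv=\bar\phi(\ell)$.

The group $\operatorname{Sp}(W)$ is transitive on planes and on lines, so both $\|\phi\|$ and $\|\bar\phi\|$ are constant. Lemma 4.3 therefore gives $\|r_mv\|^2\le\lambda\|v\|^2$. The same bound holds for each $r_i$.

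Finally, $m\lambda<1$, because
$$q(q^2+1)-(2q-1)(q+1)=q^2(q-2)+1>0.$$
So (4.5) forces $v=0$. ∎

## 5. Rational non-vanishing for $n\ge2q+2$

**Proposition 5.1.** Let $K=\mathbb F_q$ and $m=n-2\ge2q$. Then $\widetilde H_{m-1}(\mathcal F_n;\mathbb C)\ne0$.

The functions used below are the standard invariant vectors in the Weil representation for the dual pair $(\operatorname{Sp},O_4^+)$. The cocycle is modelled on the non-linear syzygy of $r+2$ points in $\mathbb P^r$. The proof needs neither theory.

*Proof.* **A family of cocycles.** Let $\mathbf v\in V\otimes K^2=V^2$. For a non-degenerate subspace $U$, let $\mathbf v_U$ be the orthogonal projection of $\mathbf v$ to $U^2$, with components $u_1,u_2$. Put $X=\mathbb P^1(K)\sqcup K\sqcup\{\infty\}$. For $p\in\mathbb P^1(K)$ and $a\in K$, define
$$\phi_p(U)=q^{\operatorname{rk}U}\,\mathbf 1[\mathbf v_U\in U\otimes p],\qquad \phi_a(U)=\psi\big(a\,(u_1,u_2)\big),\qquad \phi_\infty(U)=q^{2\operatorname{rk}U}\,\mathbf 1[\mathbf v_U=0].$$
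Each $\phi_x$ is multiplicative on orthogonal sums.

Put $z=\sum_{x\in X}\varepsilon_x\phi_x$, where $\varepsilon_x=1$ on $\mathbb P^1(K)$ and $\varepsilon_x=-1$ otherwise. Then $z$ vanishes on planes. Indeed, on a plane, both $\sum_p\phi_p$ and $\sum_a\phi_a+\phi_\infty$ equal $0$, $q$ or $q^2+q$, according as $\langle u_1,u_2\rangle$ has dimension $2$, $1$ or $0$.

Also $\sum_x\varepsilon_x=0$. So, as functions on planes, all the $\phi_x-\phi_\infty$ lie in the span of the $2q$ of them with $x\ne0,\infty$. Call these $\rho_1,\dots,\rho_{2q}$. For $2q<j\le m$, let $\rho_j$ be the indicator function of the plane $S_j$. Define the cochain
$$c_{\mathbf v}(T_1,\dots,T_m)=\det\big(\rho_j(T_i)\big)\cdot z\big((T_1+\dots+T_m)^\perp\big).$$

Let $(T_0,\dots,T_m)$ be a frame with complementary plane $T$. The coboundary of $c_{\mathbf v}$ on this frame is the determinant with rows $\big(z(T_i+T),\rho_1(T_i),\dots,\rho_m(T_i)\big)$. Since $z(T)=0$,
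$$z(T_i+T)=\sum_x\varepsilon_x\phi_x(T)\big(\phi_x(T_i)-\phi_\infty(T_i)\big).$$
So the first column is a combination of the others, and $c_{\mathbf v}$ is a cocycle.

**A Fourier transform.** Choose a spanning tree of the complete bipartite graph on $\mathbb P^1(K)\sqcup K$. It has $2q$ edges $(p_i,a_i)$. For $\alpha=(s,s')\in K^2$, write $\alpha^*=(s',-s)$. Choose $\alpha_i,\beta_i\in K^2$ as follows:

- for $i\le2q$, let $\alpha_i$ span $p_i$ and let $\beta_i=a_i\alpha_i^*$;
- for $2q<i\le m$, let $\alpha_i=\beta_i=0$;
- let $\alpha_{n-1}=\alpha_n=0$, and let $\beta_{n-1},\beta_n$ be a basis of $K^2$.

For $\gamma\in(K^2)^n$, put $\mathbf v(\gamma)=\sum_i(e_i\otimes\gamma_i+f_i\otimes\alpha_i)$. Define the cocycle
$$c=q^{-2n}\sum_\gamma\psi\Big(-\sum_i\beta_i\cdot\gamma_i\Big)\,c_{\mathbf v(\gamma)}.$$

The value $\phi_x(S_i)$ depends only on $\gamma_i$. For $x=p$, $a$, $\infty$, its transform $q^{-2}\sum_{\gamma_i}\psi(-\beta_i\cdot\gamma_i)\phi_x(S_i)$ equals respectively
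$$\mathbf 1[\alpha_i\in p,\ \beta_i\cdot p=0],\qquad \mathbf 1[\beta_i=a\alpha_i^*],\qquad\mathbf 1[\alpha_i=0].$$
Hence $z(S_{n-1}+S_n)$ transforms to $-1$. The matrix $(\rho_j(S_i))_{i,j\le2q}$ transforms row by row to the incidence matrix of the tree with one vertex deleted, which has determinant $\pm1$. Therefore $c(S_1,\dots,S_m)=\pm1$.

**Pairing with a cycle.** For $i\le 2q$, choose $y_i=s\,e_{n-1}+s'e_n$ such that
$$\zeta_i:=\psi\big(-(s\beta_{n-1}+s'\beta_n)\cdot\alpha_i\big)\neq1.$$
The element $g_i=t(e_i,y_i)$ fixes $S_j$ for $2q<j\le m$, so $c_{g_i\mathbf v}(g_i\tau)=c_{\mathbf v}(\tau)$ for all $\tau$. Moreover $g_i\mathbf v(\gamma)=\mathbf v(\gamma)+y_i\otimes\alpha_i$. Changing variables in the sum gives $c(g_i\tau)=\zeta_i\,c(\tau)$.

Put $y_j=e_n$ for $2q<j\le m$. The cocycle $c$ vanishes on every frame that omits one of these $S_j$. Hence
$$c\big(Z(y_1,\dots,y_m)\big)=\pm\prod_{i\le2q}(1-\zeta_i)\ne0.\qquad∎$$

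**Proof of Theorem A.** With rational coefficients, we show by induction that $\nu_1(n)\ge n-1$ for $n\le2q+1$. This is clear for $n\le2$. For larger $n$, the induction hypothesis and (3.1) give $\nu_1(n)\ge n-2$, and Proposition 4.1 excludes equality. By (CM), statement (1) implies (2) and (3).

If $n\ge2q+2$, Proposition 5.1 shows that (2) and (3) fail. By universal coefficients, $\widetilde H_{n-3}$ is then non-zero over every field. ∎

## 6. Connectivity in characteristic not 2

**Proposition 6.1.** If $\operatorname{char}K\ne2$, then $\mathcal F_4$ is simply connected.

*Proof.* **Reduction to one square.** The complex is connected by (3.2). Apply Lemma 3.3 with $r=1$. The first attachments are along the connected complexes $\mathcal F(U)*\mathcal F(U^\perp)$ with $\operatorname{rk}U=2$. All later ones are along simply connected complexes. By van Kampen's theorem, it suffices to contract the loops of each $\mathcal F(U)*\mathcal F(U^\perp)$ in $\mathcal F_4$.

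Both factors are disjoint unions of edges. So it suffices to contract the squares $(S,T,S',T')$ with $S,S'\subset U$ and $T,T'\subset U^\perp$.

Take non-zero $x\in S$ and $x'\in S'$, and take $y\in U$ orthogonal to neither. Consecutive members of the sequence $S,\langle x,y\rangle,\langle y,x'\rangle,S'$ intersect non-trivially. Subdividing the square in this way on both sides, we may assume that $S\cap S'$ and $T\cap T'$ are points. In a suitable symplectic basis the square is then
$$\big(S_1,\ S_3,\ t(e_1,e_2)S_1,\ t(e_3,e_4)S_3\big).\tag{6.1}$$

**Lifting to the universal cover.** Lift the simplex $\{S_1,\dots,S_4\}$ to a simplex $\{\tilde S_1,\dots,\tilde S_4\}$ of the universal cover. An element $g$ of the stabiliser $G_i$ of $S_i$ has a unique lift $\tilde g$ fixing $\tilde S_i$. The map $g\mapsto\tilde g$ is a homomorphism on $G_i$. Edges lift uniquely, so these maps agree on $G_i\cap G_j$.

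Let $x_{ij}(a)=x_{ji}(a)$ be the lift of $t(ae_i,e_j)$. It is additive in $a$. For $\{i,j,k,l\}=\{1,2,3,4\}$, computing in $G_l$ shows that $x_{ij}(a)$ commutes with $x_{ik}(b)$.

We claim that $x_{ij}(a)$ also commutes with $x_{kl}(b)$. (A similar use of the invertibility of $2$ occurs in [BD].)

Let $g\in G_j\cap G_l$ send $e_i\mapsto e_i+be_k$ and $f_k\mapsto f_k-bf_i$, and fix the other basis vectors. Conjugating the relation $[x_{ij}(a),x_{il}(1)]=1$ by $\tilde g$ gives
$$[\,x_{ij}(a)x_{kj}(ab),\ x_{il}(1)x_{kl}(b)\,]=1.$$
The subgroups $\langle x_{ij},x_{kl}\rangle$ and $\langle x_{il},x_{kj}\rangle$ centralise each other. Therefore
$$[x_{ij}(a),x_{kl}(b)]=[x_{il}(1),x_{kj}(ab)].$$

So the left side depends only on $ab$; call it $c_{ijkl}(ab)$. By the same equation it commutes with all elements $x_{ij}(\cdot)$ and $x_{kl}(\cdot)$, so $c_{ijkl}$ is additive. We also have
$$c_{ijkl}=c_{ilkj}=c_{jikl}=c_{ijlk}.$$
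These three transpositions generate the symmetric group, so $c=c_{ijkl}$ does not depend on the order of the indices. But $c_{klij}(a)=c_{ijkl}(a)^{-1}$. Hence $c(2a)=c(a)^2=1$ for all $a$, and $c$ is trivial.

Thus $x=x_{12}(1)$ and $x'=x_{34}(1)$ commute. The images of the edge $\tilde S_1\tilde S_3$ under $1,x,xx',x'$ form a closed lift of (6.1). So that square is null-homotopic. ∎

**Proof of Theorem B(2).** We use integral coefficients and prove the following by induction on $n$.

- **(i)** If $3d<2n$, then $\widetilde H_{d-1}(\mathcal F(V))$ is generated by joins $\alpha*\gamma$, where $\operatorname{rk}U=2$, $\alpha\in\widetilde H_0(\mathcal F(U))$ and $\gamma\in\widetilde H_{d-2}(\mathcal F(U^\perp))$.
- **(ii)** $\nu_1(n)\ge(2n-1)/3$.

Both statements are trivial for $n\le1$.

Restrict the filtration of Lemma 3.3, with $r=1$, to $P_2(V)$. The $\beta$ that occur consist of $k\ge1$ subspaces of rank $2$. For $k\ge2$, the induction hypothesis gives
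$$\nu(A_\beta)\ge2k-1+\frac{2(n-2k)-1}{3}\ge\frac{2n}3.$$
Also $\nu_2(n)\ge2n/3$ by (3.2). So for $3d<2n$, the whole group $\widetilde H_{d-1}(\mathcal F(V))$ dies at the first step, where $k=1$. The attaching complexes at that step are the joins $\mathcal F(U)*\mathcal F(U^\perp)$. Since $\mathcal F(U)$ is homotopy discrete, the Künneth formula gives (i).

Now let $3d<2n-1$. Then $3(d-1)<2(n-2)$, so (i) applies to $U^\perp$ as well. Hence $\widetilde H_{d-1}(\mathcal F(V))$ is generated by classes $\alpha*\alpha'*\gamma'$. Here $\alpha*\alpha'$ is a $1$-cycle in the frame complex of a subspace of rank $4$, and $\gamma'$ is a cycle in that of its complement. These classes vanish by Proposition 6.1, which proves (ii).

So $\widetilde H_i(\mathcal F_n)=0$ whenever $3i\le2n-5$. For $n\ge4$ the complex is simply connected, by Proposition 6.1 and [P]. The Hurewicz theorem completes the proof. ∎

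## 7. Homology in the defining characteristic

For a plane $T$ with symplectic basis $e,f$, put $\omega_T=e\wedge f$. For a non-degenerate subspace $U$ spanned by a frame $T_1,\dots,T_r$, put
$$\Omega_U=\prod_i(1+\omega_{T_i})\in\Lambda^{\mathrm{ev}}V.$$

This element does not depend on the frame. To see this, note that $\operatorname{Sp}(U)$ is transitive on spanning frames and is generated by transvections. A transvection acts on $\Lambda U$ as $1+c\,x\wedge\iota_x$, where $\iota_x$ is contraction with $(x,\cdot)$. Since $\iota_x\Omega_U=-x\wedge\Omega_U$, it fixes $\Omega_U$.

Thus $\Omega_{U\perp U'}=\Omega_U\Omega_{U'}$. Let $\omega_U^{(j)}$ be the component of $\Omega_U$ in degree $2j$. It is zero unless $0\le j\le\operatorname{rk}U$.

### 7.1. Characteristic 2: Theorem B(4) and B(1)

Let $n=2k$, and let a bar denote images in $\Lambda(V/\langle f_1,\dots,f_n\rangle)$. The degree $n$ part of this algebra is $K$. In characteristic $2$, the formula
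$$c(T_1,\dots,T_k)=\bar\omega_{T_1}\cdots\bar\omega_{T_k}$$
therefore defines a $K$-valued cochain.

On a $(k+1)$-frame with span $U$, its coboundary is $\bar\omega_U^{(k)}$. We have $\bar\Omega_U\bar\Omega_{U^\perp}=\bar\Omega_V=1$ and $\Omega_{U^\perp}^2=1$, so $\bar\Omega_U=\bar\Omega_{U^\perp}$. As $\operatorname{rk}U^\perp=k-1$, we get $\bar\omega_U^{(k)}=0$. Hence $c$ is a cocycle.

Its value on $Z(e_{k+1},\dots,e_{2k})$ is $\prod_i\bar e_i\wedge\bar e_{k+i}\neq0$. This proves B(4). The case $n=4$, together with Proposition 6.1, proves B(1). ∎

### 7.2. Characteristic 3: Theorem B(3)

Let $M_N$ be the matching complex, whose simplices are the sets of disjoint pairs in $\{1,\dots,N\}$. We use a theorem of Bouc [B]; see [SW, Theorem 1.3(ii) and Lemma 2.5].

> For $j\ge2$, the group $\widetilde H_{j-1}(M_{3j+1};\mathbb Z)$ is $\mathbb Z/3$. It is generated by any join of $j$ cycles $[ab]-[ac]$ supported on disjoint triples.

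Fix $\lambda_1,\dots,\lambda_{2n}\in V^*$, and write $\lambda_I$ for their wedge products in increasing order. For a frame $(T_1,\dots,T_d)$ with complement $U$, define
$$\Phi(T_1,\dots,T_d)=\sum\operatorname{sgn}(I_1,\dots,I_d,J)\ \lambda_J\big(\omega_U^{(n-d)}\big)\prod_i\lambda_{I_i}(\omega_{T_i})\ [I_1,\dots,I_d].$$
The sum runs over ordered partitions of $\{1,\dots,2n\}$ with all $|I_i|=2$.

By Laplace expansion, $\Phi$ is a chain map to $C_*(M_{2n};K)$. Interchanging two equal forms $\lambda_a=\lambda_b$ changes the sign of a coefficient. The map respects joins when $V$ is an orthogonal sum and the list of forms is a concatenation of lists on the summands.

**Rank 2.** Take the forms $(e_1^*,e_1^*,f_1^*,e_2^*)$. Then $\Phi(S_1)=0$. The complement of $S_1'$ is $\langle e_2,f_2+e_1\rangle$, which forces $J\in\{14,24\}$. So
$$\Phi Z(e_2)=\pm([13]-[23]).$$

**Rank 3.** Take the forms $(e_1^*,e_1^*,f_1^*,e_3^*,e_3^*,e_2^*)$ and the cycle $Z(e_3,e_3)$. A non-zero term must use $S_2'$, with $I_2\in\{46,56\}$. The complement is then $\langle e_3,f_3+e_2\rangle$ or $\langle e_3,f_3+e_2+e_1\rangle$. Only the latter contributes, and $J$ must meet both $\{1,2\}$ and $\{4,5\}$. So
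$$\Phi Z(e_3,e_3)=\pm([13]-[23])*([46]-[56]).$$

For $n=3k$, join $k$ copies of the rank $3$ cycle and include $M_{6k}$ in $M_{6k+1}$. For $n=3k+2$, also join one copy of the rank $2$ cycle, and work in $M_{6k+4}$. For $k\ge1$, the image in each case is Bouc's generator up to sign. It remains non-zero with coefficients in $K$, since $\operatorname{char}K=3$. The cycles have dimensions $2k-1$ and $2k$ respectively, as required. ∎

### 7.3. Rank six: Theorem C

This construction comes from the failure of property $N_4$ for the Segre embedding of $(\mathbb P^1)^3$; see [R].

Let $Q=\{0,1\}^3$ be the vertex set of the cube. Identify the chain complex of the full simplex on $Q$ with $\Lambda(K^Q)$, so that $\partial$ is a graded derivation. For $a\in\mathbb Z^3$, put
$$\omega_U^a=\omega_U^{(a_1)}\otimes\omega_U^{(a_2)}\otimes\omega_U^{(a_3)}\in(\Lambda^{\mathrm{ev}}V)^{\otimes3}.$$

Let $\xi=\xi_1\otimes\xi_2\otimes\xi_3$, where the $\xi_s$ are linear forms on $\Lambda^6V$ chosen below. For a frame $(T_1,\dots,T_d)$ with complement $U$, define
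$$\Psi(T_1,\dots,T_d)=\sum_{a^1,\dots,a^d\in Q}\xi\Big(\omega_{T_1}^{a^1}\cdots\omega_{T_d}^{a^d}\ \omega_U^{(3,3,3)-\sum_i a^i}\Big)\ [a^1]\wedge\dots\wedge[a^d].$$
This is a chain map, because $\omega^b_{T\perp U}=\sum_{a\in Q}\omega_T^a\,\omega_U^{b-a}$.

**The cocycle.** Triangulate the cube with five tetrahedra. One is spanned by the four even vertices. Each of the other four consists of an odd vertex and its three neighbours. Let $\Theta\in\Lambda^4(K^Q)$ be their coherently oriented sum. For a $4$-frame $\sigma$, put
$$c(\sigma)=\Psi(\sigma)\wedge\Theta\in\Lambda^8(K^Q)\cong K.$$

Let $\tau$ be a $5$-frame. Its complement has rank $1$, so every $5$-set occurring in $\Psi(\tau)$ has two or three ones in each coordinate. Such a set contains no whole square face of the cube.

Every triangle of $\partial\Theta$ lies in a square face, so its complement in $Q$ contains the opposite face. Hence $\Psi(\tau)\wedge\partial\Theta=0$. Since $\Lambda^9(K^Q)=0$, the Leibniz rule gives $c(\partial\tau)=\partial\Psi(\tau)\wedge\Theta=0$. So $c$ is a cocycle.

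**Evaluation.** Take $Z=Z(y_1,\dots,y_4)$ with $y_1=y_2=e_5$ and $y_3=y_4=e_6$. Put $p_i=e_i\wedge f_i$ and $g_i=e_i\wedge y_i$.

The facets $(T_1,\dots,T_4)$ of $Z$ are indexed by $\delta\in\{0,1\}^4$, with $\omega_{T_i}=p_i+\delta_ig_i$. The complement $U$ is spanned by the orthogonal planes
$$\langle e_5,\ f_5+\delta_1e_1+\delta_2e_2\rangle\quad\text{and}\quad\langle e_6,\ f_6+\delta_3e_3+\delta_4e_4\rangle.$$
With indeterminates $t_1,\dots,t_4$, we therefore have
$$\Omega_U\prod_{i\le4}(1+t_i\omega_{T_i})=(1+p_5)(1+p_6)\prod_{i\le4}(1+t_ip_i)\big(1+\delta_i(t_i-1)g_i\big).$$

Let $\xi_1,\xi_2,\xi_3$ extract the coefficients of the basis monomials $g_1g_3p_4$, $g_2g_4p_3$ and $p_2p_4p_5$. Their values on this product are
$$\delta_1\delta_3(t_1-1)(t_3-1)t_4,\qquad\delta_2\delta_4(t_2-1)(t_4-1)t_3,\qquad t_2t_4.$$
The exponent of $t_i$ in the $s$-th polynomial records the $s$-th coordinate of $a^i$. Only $\delta=(1,1,1,1)$ contributes, and
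$$\Psi(Z)=([100]-[000])\wedge([011]-[001])\wedge([110]-[010])\wedge([111]-[101]).$$

These four edges form a perfect matching of the cube. Each corner tetrahedron contains one of them, so its wedge with $\Psi(Z)$ is zero. The central tetrahedron meets each of them in exactly one vertex, so it contributes $\pm1$.

Thus $c(Z)=\pm1$, and $\widetilde H_3(\mathcal F_6;K)\ne0$. The rest of Theorem C follows from (CM). ∎
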